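\documentclass{llncs}
\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\QeD}{\hfill$\Box$}
\newcommand{\pop}[2]{\;\xrightarrow{\,#1,\;#2\,}\;}

\begin{document}

\title{The complexity of sorting by prefix block-interchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a permutation, a \emph{prefix block-interchange} exchanges an initial segment with a later, disjoint segment. The problem of Sorting By Prefix Block-Interchanges asks for the least number of these operations that sorts the permutation. Without the restriction to prefixes, the problem has been known since 1996 to be solvable in polynomial time. With the restriction, its complexity was left open by Labarre, who gave a 2-approximation algorithm. We prove that the problem is NP-hard, and that it has no polynomial-time approximation scheme unless P${}={}$NP. We also give a $3/2$-approximation algorithm.
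\end{abstract}

\section{Introduction}

Let $\pi=\pi_1\pi_2\ldots\pi_n$ be a permutation of $\{1,\ldots,n\}$, written as a word. A \emph{prefix block-interchange}, or \emph{move} for short, factors $\pi$ as $ABCD$ with $A$ and $C$ non-empty and replaces it by $CBAD$. The problem of \emph{Sorting By Prefix Block-Interchanges} (MIN-SBPBI) is to determine the distance $d(\pi)$, the least number of moves that transform $\pi$ into $12\ldots n$.

Sorting problems of this kind model genome rearrangement, and their prefix versions model routing in interconnection networks. The best known prefix version is pancake flipping \cite{gatespap}, which is NP-hard \cite{pancakehard}. Sorting by prefix exchanges, on the other hand, is solvable in polynomial time \cite{star}. So is sorting by unrestricted block-interchanges, for which Christie \cite{christie} gave an exact formula.

The work closest to ours is by Labarre \cite{labarre}, who introduced MIN-SBPBI. He proved upper and lower bounds on $d(\pi)$, derived a 2-approximation algorithm, and showed that the largest distance among permutations of length $n$ is $\lfloor 2n/3\rfloor$. He left the complexity of the problem open, and noted that the unrestricted case gives reason to hope for a polynomial-time algorithm. We know of no earlier hardness result for MIN-SBPBI and of no approximation ratio below 2. Prefix block-interchanges have also been studied on strings \cite{chou,rahman}. Computing the distance between two binary strings is NP-hard \cite{chou}, but this says nothing about permutations, where each symbol has only one possible destination.

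Our method comes from the study of prefix reversals on strings by Hurkens, van Iersel, Keijsper, Kelk, Stougie and Tromp \cite{hurkens}. In their NP-hardness proof the budget is so tight that every operation must make full progress. In a second reduction, which they attribute to Radcliffe, Scott and Wilmer \cite{rsw}, each piece of information is repeated more often than the budget allows it to be cut, so that some copy survives. We combine these two ideas. A tight budget leaves room for only a few irregular moves, and we arrange that only irregular moves can damage a copy. A constant number of copies then suffices, which is why we obtain hardness of approximation. We also borrow from Bulteau, Fertin and Rusu, who encoded sorting by transpositions as the rewriting of a word with linked letters \cite{transhard}, and used gadgets triggered by the first element for pancake flipping \cite{pancakehard}.

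Section \ref{sec:prelim} describes a move as a pair of swaps acting on an auxiliary permutation. In Section \ref{sec:approx} (\emph{Approximation}) we show that a short sorting sequence needs long cycles in this permutation, and deduce a $3/2$-approximation algorithm. In Section \ref{sec:hard} (\emph{Hardness}) we prove that MIN-SBPBI is NP-hard to approximate within some constant greater than 1. The only result used without proof is a standard gap version of 3-SAT \cite{feige}. Section \ref{sec:open} lists some remaining questions.

\section{Preliminaries}
\label{sec:prelim}

The entries of $\pi$ are called \emph{letters}; the symbol $0$ is not a letter. A \emph{factor} of a word is a contiguous subword. We denote the move $ABCD\to CBAD$ by $[a,b,c]$, where $a$, $b$ and $c$ are the last letters of $A$, $AB$ and $C$. Thus $[a,b,c]$ is a move precisely when $a$ equals or precedes $b$, and $b$ precedes $c$. The three places in this notation are the \emph{slots} of the move. If $B$ is empty, then $a=b$ fills two slots.

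Let $\sigma$ be the \emph{successor} cycle $(0\ \pi_1\ \ldots\ \pi_n)$ and let $\iota=(0\ 1\ \ldots\ n)$. Composing from right to left, we put
\[
\tau=\iota^{-1}\sigma .
\]
Then $\pi$ is sorted if and only if $\tau$ is the identity. The cycles of $\tau$ correspond to those of the cycle graph of Bafna and Pevzner \cite{bafna}; see \cite{labarre2} for the algebraic formulation.

\begin{lemma}
\label{lem:move}
The move $[a,b,c]$ replaces $\sigma$ by $\sigma\,(0\ b)(a\ c)$, and hence $\tau$ by $\tau\,(0\ b)(a\ c)$.
\end{lemma}
\begin{proof}
If $B$ is non-empty, the new successors of $0,b,a,c$ are $\sigma(b),\sigma(0),\sigma(c),\sigma(a)$, respectively. If $B$ is empty, the new successors of $0,c,a$ are $\sigma(a),\sigma(0),\sigma(c)$. In both cases all other successors are unchanged. \QeD
\end{proof}

A move therefore consists of two \emph{swaps}. The \emph{front swap} exchanges the images of $0$ and $b$, and then the \emph{inner swap} exchanges the images of $a$ and $c$. In particular, the successor of a letter and its image under $\tau$ change only in moves in which that letter fills a slot. For example, $\pi=321$ has $\tau=(0\ 2)(1\ 3)$ and is sorted by $[3,2,1]$.

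A swap within one cycle of $\tau$ \emph{splits} that cycle in two. A swap between two cycles \emph{merges} them. If $\tau(c)=a\neq c$, then swapping the images of $a$ and $c$ \emph{removes} $a$ from its cycle: $a$ becomes a fixed point, and the other elements remain on one cycle in the same order. The \emph{weight} of a cycle is its length minus one. A split lowers the total weight of $\tau$ by 1 and a merge raises it by 1.

It will be convenient to prescribe $\tau$ before numbering the letters. A \emph{configuration} is a word $w$ of distinct letters together with an arbitrary permutation $\tau$ of these letters and $0$. Its successor cycle $\sigma$ is defined from $w$ as above. Moves act on $w$ as usual and on $\tau$ as in Lemma \ref{lem:move}, and they \emph{solve} the configuration if they turn $\tau$ into the identity. We call the configuration \emph{proper} if $\sigma\tau^{-1}$ is a single cycle.

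\begin{lemma}
\label{lem:proper}
A configuration that can be solved is proper. From a proper configuration one can compute in polynomial time a permutation $\pi$ such that $d(\pi)$ is the least number of moves solving the configuration.
\end{lemma}
\begin{proof}
Moves do not change $\sigma\tau^{-1}$, and when $\tau$ is the identity this product is the single cycle $\sigma$. For the second statement, number the letters along the cycle $\sigma\tau^{-1}$, starting from $0$. Then $\sigma\tau^{-1}=\iota$, and $w$ becomes the required permutation. \QeD
\end{proof}

\section{Approximation}
\label{sec:approx}

Fix $\pi$ and let $W$ be the total weight of $\tau$. Let $W_0$ be the weight of the cycle containing $0$. Let $W_1\geq W_2\geq\ldots$ be the weights of the other cycles, continued by zeros. The first statement below is the usual cycle count. The second expresses that every move has to act on the cycle of $0$, so that long cycles must be brought into it.

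\begin{lemma}
\label{lem:lower}
If a sequence of $d$ moves sorts $\pi$ and $t$ of its swaps are merges, then
\[
d=W/2+t \qquad\text{and}\qquad d\leq W_0+W_1+\cdots+W_t+2t .
\]
\end{lemma}
\begin{proof}
There are $2d-t$ splits and the final weight is zero. Hence $W=(2d-t)-t$.

For the inequality, consider any moment between swaps, and let $r$ be the number of merges still to come. Define $\Psi$ as the current weight of the cycle of $0$, plus the sum $S$ of the $r$ largest weights of the other cycles, plus $2r$. There are four kinds of swap.
\begin{itemize}
\item A cycle of length $\ell$ is split off the cycle of $0$. The latter loses weight $\ell$ and $S$ grows by at most $\ell-1$, so $\Psi$ decreases.
\item A cycle of weight $w$ is merged with the cycle of $0$. The latter gains weight $w+1$, while $S$ drops by at least $w$ and $r$ drops by 1. So $\Psi$ decreases.
\item Another cycle is split. Then $S$ does not grow, and neither does $\Psi$.
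\item Two other cycles are merged. Then $r$ drops by 1 and $S$ grows by at most 1, so $\Psi$ decreases.
\end{itemize}
Each of the $d$ front swaps is of one of the first two kinds. Since $\Psi$ is a non-negative integer, its initial value is at least $d$. \QeD
\end{proof}

\begin{lemma}
\label{lem:twomoves}
The following moves exist and can be found in linear time.
\begin{enumerate}
\item[(i)] If $\tau(0)\neq0$, there is an \emph{advance}: a move whose effect is to remove two letters from their cycles. It lowers the total weight by 2.
\item[(ii)] If $\tau(0)=0$ and $\Gamma$ is a cycle of positive weight, there is a \emph{reload} of $\Gamma$: a move that puts $0$ in the place of one letter of $\Gamma$ and makes that letter a fixed point. It preserves the total weight.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $b=\tau(0)$. Let $X$ consist of the letters of $\pi$ up to and including $b$, and let $Y$ consist of $0$ and the other letters. The permutation $\sigma'=\sigma\,(0\ b)$ has the two cycles $X$ and $Y$. The permutation $\tau'=\tau\,(0\ b)$ is obtained from $\tau$ by removing $b$ from its cycle. Since $\sigma'\tau'^{-1}=\iota$ is a single cycle, $\tau'$ does not preserve $Y$. Choose $c\in Y$ with $a=\tau'(c)\in X$. We have $a\neq b$, because $\tau'$ fixes $b$, so $a$ precedes $b$.

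If $c\neq0$ we apply $[a,b,c]$. If $c=0$ we apply $[a,a,b]$, and note that $(0\ a)(a\ b)=(0\ b)(0\ a)$. In both cases the result is $\tau'\,(a\ c)$, which is $\tau'$ with $a$ removed from its cycle.

(ii) Let $b$ be the leftmost letter of $\Gamma$ in $\pi$, and let $c=\tau^{-1}(b)$. Then $[b,b,c]$ is a move. After it, $0$ has the old image of $b$, the letter $c$ is mapped to $0$, and $b$ is fixed. \QeD
\end{proof}

\begin{theorem}
\label{thm:approx}
There is an $O(n^2)$ time algorithm that sorts any permutation $\pi$ with at most $\frac32 d(\pi)$ moves.
\end{theorem}
\begin{proof}
List the cycles not containing $0$ as $\Gamma_1,\Gamma_2,\ldots$ in order of non-increasing weight. Until $\pi$ is sorted, do the following. If $\tau(0)\neq0$, advance. Otherwise reload what is left of the first $\Gamma_i$ that still has positive weight.

The algorithm makes exactly $W/2$ advances, and every reload is followed by an advance. So there are at most $W\leq n$ moves, which gives the running time. Advances only remove letters from cycles. Hence, whenever $0$ is fixed, all letters of its original cycle and of all previously reloaded cycles are fixed too. In particular no $\Gamma_i$ is reloaded twice.

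Let $t$ be the number of merges in an optimal sequence. There are at most $t$ reloads of cycles $\Gamma_i$ with $i\leq t$. If a later cycle is ever reloaded, then at the first such moment the total weight is, by Lemma \ref{lem:lower}, at most
\[
W-(W_0+\cdots+W_t)\;\leq\; W-d(\pi)+2t\;=\;W/2+t\;=\;d(\pi).
\]
From then on there are at most $d(\pi)/2$ advances, and so at most $d(\pi)/2$ reloads. Altogether we use at most $W/2+t+d(\pi)/2=\frac32d(\pi)$ moves. \QeD
\end{proof}

\section{Hardness}
\label{sec:hard}

We reduce from the following problem. Feige \cite{feige} showed that it is NP-hard for some constant $0<\varepsilon<1$, which we now fix.

\smallskip
\noindent
\emph{Name: }{\sc Gap-3SAT-5}\\
\emph{Input: }A CNF formula $\phi$ with $N$ variables and $m=5N/3$ clauses. Every clause has three literals on distinct variables, and every variable occurs in exactly five clauses.\\
\emph{Question: }Is $\phi$ satisfiable, or does every assignment falsify at least $\varepsilon m$ clauses? One of the two is promised.

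\smallskip
In our configuration most cycles of $\tau$ have length two, and the others are long. The budget will force almost every move to take the next letter of a long cycle and to use up one 2-cycle. Each variable has a long cycle, and its truth value is the place where we start to traverse that cycle.

\subsection{The gadget}

Our configurations have two kinds of letters. A \emph{pair} is a 2-cycle of $\tau$ not containing $0$, and we write both of its letters with the same Greek symbol. All other letters are \emph{markers}. The \emph{live word} is obtained from $w$ by deleting the fixed points of $\tau$. The \emph{queue} is the list $\tau(0),\tau^2(0),\ldots$ of the letters on the cycle of $0$.

Suppose a marker $b$ lies between the two letters $a$ and $c$ of a pair $\delta$. The move $[a,b,c]$ turns $a$ and $c$ into fixed points. We use it in two situations.
\begin{description}
\item[Pop.] If $b$ is first in the queue, then it leaves the queue and becomes fixed. The live word changes by
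\[
A\,\delta\,B\,b\,C\,\delta\,D\pop{b}{\delta}C\,B\,A\,D .
\]
\item[Entry.] If $b$ is on a cycle not containing $0$, then the list $\tau(b),\tau^2(b),\ldots,b$ of that cycle is put in front of the queue. The live word changes from $A\,\delta\,B\,b\,C\,\delta\,D$ to $C\,B\,b\,A\,D$.
\end{description}
Here any of $A,B,C,D$ may be empty.

\begin{definition}
A \emph{gadget} is a word $L_1L_2L_3\,K\,R_1R_2R_3$ on 14 markers and 14 pairs, where
\[
L_i=\alpha_i\,p_i\,\lambda_i\,\beta_i\,\alpha_i,\qquad
K=\mu\;y\,x_1x_2x_3\,y'\;\lambda_1\,z\,\lambda_2\,z'\,\lambda_3\;\kappa\,\mu\,u\,\kappa,\qquad
R_i=\gamma_i\,\beta_i\,q_i\,\gamma_i .
\]
Its markers are divided into five lists, called \emph{tasks}: the three \emph{inputs} $(p_i,x_i,q_i)$ for $i=1,2,3$, the \emph{check} $(y,y',u)$, and the \emph{cleanup} $(z,z')$.
\end{definition}

The markers of a task will be consecutive on a cycle of $\tau$. A gadget acts as an OR gate, in that its check can be popped as soon as any one of its inputs has been.

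\begin{lemma}
\label{lem:gadget}
Let a gadget be a factor of the live word. Suppose its tasks reach the front of the queue in an order in which the check follows at least one input and the cleanup is last. Suppose also that, between these tasks, the live letters of the gadget remain an unchanged factor. Then each task can be popped using pairs of the gadget. Its net effect is to rewrite this factor in place, and after the cleanup the factor is empty.
\end{lemma}
\begin{proof}
\emph{Inputs.} Suppose $L_i$ and $R_i$ are intact and $x_i$ lies between them. For arbitrary words $M,U,V,Z$ we have, omitting the index $i$,
\begin{align*}
M\,\alpha p\lambda\beta\alpha\,U\,x\,V\,\gamma\beta q\gamma\,Z
&\pop{p}{\alpha}\lambda\beta\,M\,U\,x\,V\,\gamma\beta q\gamma\,Z\\
&\pop{x}{\beta}V\,\gamma\,M\,U\,\lambda\,q\gamma\,Z\\
&\pop{q}{\gamma}M\,U\,\lambda\,V\,Z .
\end{align*}
So input $i$ deletes $L_i$ and $R_i$ and replaces $x_i$ by $\lambda_i$.

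\emph{Check.} When the check is reached, the word between $y$ and $y'$ is $F=f_1f_2f_3$ with $f_j\in\{x_j,\lambda_j\}$, and $f_i=\lambda_i$ for some $i$. Let $G=\lambda_1z\lambda_2z'\lambda_3$, and write $F=F'\lambda_iF''$ and $G=G'\lambda_iG''$. Then
\begin{align*}
M\,\mu\,y\,F\,y'\,G\,\kappa\mu u\kappa\,Z
&\pop{y}{\mu}F\,y'\,G\,\kappa\,M\,u\kappa\,Z\\
&\pop{y'}{\lambda_i}G'F''F'G''\,\kappa\,M\,u\kappa\,Z\\
&\pop{u}{\kappa}M\,G'F''F'G''\,Z .
\end{align*}
Every remaining $x_j$ is still between $L_j$ and $R_j$, so the remaining inputs can be popped as before.

\emph{Cleanup.} After the check and all three inputs, the factor is $G'F''F'G''$ with every $f_j$ equal to $\lambda_j$. For $i=1,2,3$, respectively, we finish by
\begin{align*}
M\,\lambda_2\lambda_3\,z\,\lambda_2\,z'\,\lambda_3\,Z&\pop{z}{\lambda_2}\lambda_3\,M\,z'\,\lambda_3\,Z\pop{z'}{\lambda_3}MZ,\\
M\,\lambda_1\,z\,\lambda_3\lambda_1\,z'\,\lambda_3\,Z&\pop{z}{\lambda_1}\lambda_3\,M\,z'\,\lambda_3\,Z\pop{z'}{\lambda_3}MZ,\\
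M\,\lambda_1\,z\,\lambda_2\,z'\,\lambda_1\lambda_2\,Z&\pop{z}{\lambda_1}\lambda_2\,z'\,M\,\lambda_2\,Z\pop{z'}{\lambda_2}MZ .
\end{align*}
This proves the lemma. \QeD
\end{proof}

\subsection{The construction}

Let $k=\lceil32/\varepsilon\rceil$. For every clause we create $4k$ gadgets on disjoint letters: $k$ \emph{clause gadgets}, and $k$ \emph{delay gadgets} for each of its three literals. For every literal $\ell$ we create two more markers $o_\ell$ and $e_\ell$, and finally we add two markers $o_0$ and $e_0$.

The word $w$ is the concatenation, in any order, of the following words. Each of them has its own pairs.
\begin{itemize}
\item All gadgets.
\item A word $\theta\,e_v\,e_{\neg v}\,\theta$ for each variable $v$, and a word $\theta\,e_0\,\theta$.
\item A word $\chi'\chi\,o\,\chi'\chi$ for each of the markers $o=o_\ell$ and $o=o_0$.
\end{itemize}

To define $\tau$ we first form two kinds of lists of markers. Where no order among tasks is specified, it is arbitrary.
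\begin{itemize}
\item The \emph{arc} of a literal $\ell$ starts with the checks of all delay gadgets belonging to occurrences of $\ell$. It continues with $o_\ell,e_\ell$. It ends with the \emph{supply} of $\ell$: for each clause having $\ell$ as its $i$th literal, input $i$ of each of the $k$ clause gadgets of that clause.
\item The \emph{segment} of a clause consists of the checks of its $k$ clause gadgets, followed by all inputs of its $3k$ delay gadgets.
\end{itemize}
The cycles of $\tau$ are the pairs together with the following.
\begin{itemize}
\item For each variable $v$, a \emph{variable cycle}: the arc of $v$ followed by the arc of $\neg v$.
\item The \emph{test cycle}: $e_0$, then the segments of all clauses, then $o_0$.
\item The cycle consisting of $0$ followed by all cleanups.
\end{itemize}
Every marker lies on exactly one of these cycles. We call the variable cycles and the test cycle \emph{long}. There are $f=N+1$ long cycles, each of length at least four.

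Let $P$ be the number of pairs. A gadget has as many pairs as markers, the two markers $o,e$ with a given index are matched by two pairs $\chi,\chi'$, and there are $f$ pairs $\theta$. Hence there are $P-f$ markers and $3P-f$ letters, and
\begin{equation}
\label{eq:P}
P=56km+2(2N+1)+(N+1)=56km+3m+3\leq62km .
\end{equation}

\begin{lemma}
\label{lem:yes}
If $\phi$ is satisfiable, then the configuration can be solved in $P$ moves.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Initially the queue consists of the cleanups.

Take the variables in turn. Let $\ell$ be the true literal of the current variable and $\bar\ell$ the false one. Make an entry at $e_\ell$, using the pair $\theta$ of this variable. This deletes $\theta\,e_v\,e_{\neg v}\,\theta$ from its place and puts $e_{\bar\ell}\,e_\ell$ at the start of the live word; this holds both for $\ell=v$ and for $\ell=\neg v$. The queue now begins with
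\[
\text{supply of }\ell,\quad\text{checks},\quad o_{\bar\ell},\ e_{\bar\ell},\quad\text{supply of }\bar\ell,\quad\text{checks},\quad o_\ell,\ e_\ell .
\]
Pop the supply of $\ell$ and go on to the next variable. After the last variable, make an entry at $e_0$, which puts $e_0$ at the start of the live word. Then pop the entire queue. We verify that all these pops are possible.

Every clause has a true literal, so each clause gadget has an input popped before the test cycle is entered, and hence before its check. The inputs of a delay gadget lie on the test cycle, and are popped before any check on a variable cycle. The cleanups come last. So the tasks of every gadget arrive in an order permitted by Lemma \ref{lem:gadget}. Popping a task leaves the live word outside its gadget unchanged, and entries do not disturb the gadgets either.

It remains to pop the markers $o$ and $e$. The letters $e$ accumulate at the start of the live word, with the most recently entered cycle first, and this is exactly the order in which they occur in the queue. Each $e$ is immediately preceded in the queue by its $o$. So $e$ is the first live letter when $o$ is reached, and
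\[
e\,M\,\chi'\chi\,o\,\chi'\chi\,Z\pop{o}{\chi}\chi'\,e\,M\,\chi'\,Z\pop{e}{\chi'}MZ
\]
deletes these letters and changes nothing else.

At the end every letter is fixed. Each move used one pair, so there were $P$ moves. \QeD
\end{proof}

\subsection{Short solutions}

We now consider an arbitrary sequence of $P+\Delta$ moves that solves the configuration. Write $\tau_0$ for the initial value of $\tau$. No letter is fixed by $\tau_0$, so every letter fills at least one slot. Call a letter \emph{repeated} if it fills at least two. Since there are $3(P+\Delta)$ slots and $3P-f$ letters,
\begin{equation}
\label{eq:surplus}
\sum_{e}\bigl(\text{number of slots filled by }e-1\bigr)=f+3\Delta .
\end{equation}
Number the swaps consecutively, and let $T(e)$ be the number of the first swap involving the letter $e$. If $e$ is not repeated, then its image is $\tau_0(e)$ before swap $T(e)$, and is $e$ from then on.

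\begin{lemma}
\label{lem:order}
Let $e$ and $e'=\tau_0(e)$ lie on a long cycle. If neither is repeated, then $T(e)<T(e')$. Consequently every long cycle contains a repeated letter, and $\Delta\geq0$.
\end{lemma}
\begin{proof}
If $T(e')<T(e)$, then just after swap $T(e')$ both $e$ and $e'$ have image $e'$, which is impossible. If $T(e')=T(e)$, then this swap fixes both letters. So $\tau_0(e')=e$, and the cycle is not long. This proves the first statement. As $T$ cannot increase all the way around a cycle, each of the $f$ long cycles contains a repeated letter. Now (\ref{eq:surplus}) gives $\Delta\geq0$. \QeD
\end{proof}

We say that a gadget \emph{survives} if $T(x_i)<T(y)$ for some $i$, and that it is \emph{broken} otherwise.

\begin{lemma}
\label{lem:broken}
At most $8(f+3\Delta)$ gadgets are broken.
\end{lemma}
\begin{proof}
Call a move \emph{regular} if none of its letters is repeated. A letter filling $r\geq2$ slots contributes $r-1\geq r/2$ to (\ref{eq:surplus}). So there are at most $2(f+3\Delta)$ irregular moves.

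Let $[a,b,c]$ be a regular move. Its three letters are distinct, have their initial images before the move, and are fixed after it. Therefore $a$ and $c$ form a pair, $\tau(0)=b$ before the move, and $\tau(0)=\tau_0(b)$ after it.

Take a broken gadget, and let move $h$ be the first in which $y$ fills a slot. We claim that move $h$ or move $h+1$ is irregular. Suppose that move $h$ is regular. Since $y$ is a marker, this move has the form $[a,y,c]$. None of $y,x_1,x_2,x_3$ has filled a slot in an earlier move, so $y\,x_1x_2x_3\,y'$ is still a factor of $w$. The letter $c$ belongs to a pair and follows $y$, so it follows $y'$ too. Hence after move $h$ the word begins with $x_1x_2x_3\,y'$, and $\tau(0)=y'$. In particular there is a move $h+1$. If it were regular, it would have the form $[a',y',c']$ with $a'$ a letter of a pair preceding $y'$. There is no such letter, which proves the claim.

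Charge the gadget to move $h$ if that move is irregular, and to move $h+1$ otherwise. An irregular move is charged at most three times in the first way and at most once in the second. \QeD
\end{proof}

\begin{lemma}
\label{lem:no}
Some assignment falsifies at most $18\Delta+1+8(f+3\Delta)/k$ clauses of $\phi$.
\end{lemma}
\begin{proof}
If a variable cycle contains exactly one repeated letter, then one of its two arcs contains none, and we make the literal of that arc false. The other variables get arbitrary values. Call a clause \emph{spoilt} if at least one of the following holds:
\begin{enumerate}
\item[(a)] the cycle of one of its variables contains two or more repeated letters;
\item[(b)] its segment contains a repeated letter;
\item[(c)] at least $k$ of its gadgets are broken.
\end{enumerate}
By (\ref{eq:surplus}) there are at most $f+3\Delta$ repeated letters, and by Lemma \ref{lem:order} each of the $f$ long cycles contains one. So at most $3\Delta$ variable cycles contain more than one, and the test cycle contains at most $3\Delta+1$. Thus (a) holds for at most $15\Delta$ clauses and (b) for at most $3\Delta+1$. By Lemma \ref{lem:broken}, (c) holds for at most $8(f+3\Delta)/k$ clauses. It remains to show that every falsified clause is spoilt.

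Suppose that some falsified clause is not spoilt. Since (c) fails, one of its clause gadgets survives, say with $T(x_i)<T(y)$. Let $\ell$ be the $i$th literal of the clause. One of the $k$ delay gadgets for this occurrence of $\ell$ also survives. Marking its letters with hats, we have $T(\hat x_j)<T(\hat y)$ for some $j$.

Since (a) fails and $\ell$ is false, the arc of $\ell$ contains no repeated letter. In this arc $\hat y$ comes before $x_i$, so $T(\hat y)<T(x_i)$ by Lemma \ref{lem:order}. Since (b) fails, the segment of the clause contains no repeated letter. In this segment $y$ comes before $\hat x_j$, so $T(y)<T(\hat x_j)$. Together,
\[
T(y)<T(\hat x_j)<T(\hat y)<T(x_i)<T(y),
\]
a contradiction. \QeD
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:hard}
There is a constant $\eta>0$ such that, given a permutation $\pi$ and a positive integer $P$, it is NP-hard to distinguish $d(\pi)\leq P$ from $d(\pi)\geq(1+\eta)P$. In particular, the decision version of MIN-SBPBI is NP-complete, and MIN-SBPBI has no polynomial-time approximation scheme unless P${}={}$NP.
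\end{theorem}
\begin{proof}
Let $\eta=\varepsilon/(2356k)$, and let $\phi$ be an instance of {\sc Gap-3SAT-5}. We may assume $m\geq4/\varepsilon$, since smaller formulas can be decided by exhaustive search. We build the configuration and test whether it is proper. If it is not, then $\phi$ is unsatisfiable by Lemmas \ref{lem:proper} and \ref{lem:yes}. We then output the permutation $132$, which cannot be sorted in one move, with the bound 1. Otherwise we output the permutation $\pi$ of Lemma \ref{lem:proper} and the number $P$. All this takes polynomial time.

If $\phi$ is satisfiable, then $d(\pi)\leq P$ by Lemma \ref{lem:yes}.

Suppose that every assignment falsifies at least $\varepsilon m$ clauses, and write $d(\pi)=P+\Delta$. We have $\Delta\geq0$, $f=N+1\leq m$ and $k\geq32/\varepsilon>24$. So Lemma \ref{lem:no} gives
\[
\varepsilon m\;\leq\;18\Delta+1+\frac{8f}{k}+\frac{24\Delta}{k}\;\leq\;19\Delta+\frac{\varepsilon m}{2}.
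\]
By (\ref{eq:P}) it follows that $\Delta\geq\varepsilon m/38\geq\varepsilon P/(38\cdot62k)=\eta P$.

Finally, the decision problem is in NP because $d(\pi)\leq n$, as we saw in the proof of Theorem \ref{thm:approx}. \QeD
\end{proof}

\section{Open problems}
\label{sec:open}

Theorems \ref{thm:approx} and \ref{thm:hard} show that MIN-SBPBI can be approximated within a constant factor, but not within every constant factor greater than 1 unless P${}={}$NP. Several finer questions remain.\\
\\
\textbf{Approximation. } We have not tried to optimise $\eta$, and the gap between $1+\eta$ and $3/2$ is large. Our algorithm loses ground when both swaps of an advance are spent on a long cycle while many short cycles remain. Can a more careful choice of inner swaps give a better ratio?\\
\\
\textbf{Few long cycles. } Our instances have one long cycle for each variable. Is the problem still NP-hard if the cycle of $0$ is the only cycle of length greater than two?\\
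\\
\textbf{Short cycles. } The variable cycles have bounded length, but the test cycle and the cycle of $0$ do not. What is the complexity when all cycles have bounded length, and in particular when all have length at most two? The corresponding question for signed prefix reversals has a polynomial-time answer in the latter case \cite{simple}.

\end{document}
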